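\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Forbh{\mathop{\mathrm{Forb_h}}\nolimits}
\def\Forbe{\mathop{\mathrm{Forb_e}}\nolimits}
\def\F{{\cal F}}
\def\K{{\cal K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{The existence of homomorphism universal graphs is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which classes of countable graphs with finitely many forbidden connected subgraphs contain a homomorphism universal graph. We prove that no algorithm decides this, whether the graph is required to be finite, $\omega$-categorical or just countable. This holds already for graphs of maximum degree at most $11$, although for bounded degrees the corresponding problem for embeddings is decidable. When a finite homomorphism universal graph exists, its order has no computable bound. On the positive side we solve the problem for $2$-connected forbidden subgraphs: a homomorphism universal graph exists exactly when the class is defined by forbidden homomorphisms.
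\end{abstract}

\section{Introduction}

A class of structures is much easier to understand when one of its members dominates all the others. Domination can be expressed by embeddings or by homomorphisms. The first choice leads to the graphs of Rado and Henson and to model theory. The second leads to colouring problems and dualities. This paper concerns the second choice.

All our graphs are simple and finite or countable. A {\em homomorphism} is a map that preserves edges, and an {\em embedding} is an injective homomorphism. A member $U$ of a class $\K$ is {\em hom-universal} if every member of $\K$ has a homomorphism to $U$. It is {\em universal} if every member has an embedding into $U$. Thus the four colour theorem says that $K_4$ is hom-universal for planar graphs. For a finite set $\F$ of finite connected graphs, $\Forbe(\F)$ is the class of all {\em $\F$-free} graphs, that is, graphs into which no member of $\F$ embeds. Its subclass $\Forbh(\F)$ consists of the graphs which receive no homomorphism from a member of $\F$.

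Hubi\v cka and Ne\v set\v ril \cite{HN} start from the open problem of characterising the classes that have a universal or a hom-universal object. They give an explicit construction for the following theorem of Cherlin, Shelah and Shi.

\begin{thm}[\cite{CSS}]\label{css}
If $\F$ is a finite set of finite connected graphs, then $\Forbh(\F)$ contains a universal graph.
\end{thm}

They also derive from this construction the finite hom-universal objects, or {\em duals}, of Ne\v set\v ril and Tardif \cite{NT}. So for finitely many forbidden homomorphisms the situation is clear. A countable hom-universal object always exists, it is known when a finite one exists, and in that case it can be computed.

For forbidden subgraphs the research has concentrated on embeddings. There is no universal $C_4$-free graph \cite{HP}. Complete answers are known for one $2$-connected graph \cite{FK}, for finite sets of cycles \cite{CShi} and for one tree \cite{CStree}. If $\F$ contains a star, so that the degrees are bounded, then the existence of a universal graph is decidable (see \cite{Ch} and the introduction of \cite{CSblock}).

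One might expect the homomorphism problem to be easier, particularly for bounded degrees, where the chromatic number is bounded too. Our main result shows that it has no effective solution even there.

\begin{thm}\label{main}
From a Turing machine $M$ one can compute a finite set $\F$ of finite connected graphs, containing the star $K_{1,12}$, with the following properties:
\begin{enumerate}
\item if $M$ does not halt on the empty tape, then $K_3$ is hom-universal for $\Forbe(\F)$;
\item if $M$ halts on the empty tape, then $\Forbe(\F)$ has no hom-universal graph.
\end{enumerate}
\end{thm}

The two alternatives are so far apart that all the usual versions of the problem are covered at once.

\begin{corollary}
None of the following properties of a finite set $\F$ of finite connected graphs is decidable, even when $K_{1,12}\in\F$:
\begin{enumerate}
\item $\Forbe(\F)$ has a hom-universal graph;
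\item $\Forbe(\F)$ has an $\omega$-categorical hom-universal graph;
\item $\Forbe(\F)$ has a finite hom-universal graph;
\item every $\F$-free graph is $3$-colourable.
\end{enumerate}
\end{corollary}

(For the second item one may replace $K_3$ by infinitely many disjoint triangles.) The same construction shows that finite hom-universal graphs, unlike duals, obey no effective bound.

\begin{thm}\label{size}
There is no computable function $b$ such that every class $\Forbe(\F)$ with a finite hom-universal graph has one with at most $b(\F)$ vertices. This remains true for sets $\F$ containing $K_{1,12}$.
\end{thm}

The forbidden graphs in these theorems have cut vertices. This cannot be avoided, because without cut vertices Theorem~\ref{css} is the only source of hom-universal graphs.

\begin{thm}\label{twoconn}
For a finite set $\F$ of finite $2$-connected graphs the following statements are equivalent:
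\begin{enumerate}
\item $\Forbe(\F)$ has a hom-universal graph;
\item $\Forbe(\F)$ has a universal graph;
\item $\Forbe(\F)=\Forbh(\F)$.
\end{enumerate}
In particular, they are decidable.
\end{thm}

Cherlin and Shelah \cite{CStree} observed that the equivalence of the last two statements follows from the arguments of F\"uredi and Komj\'ath \cite{FK}. What we add is that the first statement is no weaker.

Theorem~\ref{main} is proved by a reduction from a tiling problem. Tilings were used for classes with forbidden {\em induced} subgraphs by Cherlin \cite{Ch}, for universality, and by Braunfeld \cite{Br}, for the joint embedding and joint homomorphism properties. Our classes are closed under deleting edges, so they contain every fragment of an encoded tiling, and also many meaningless combinations of such fragments. We arrange that all of these are $3$-colourable. Only a complete tiling resists being folded onto a triangle, and it then cannot be folded at all. Copies of it serve as rigid building blocks for continuum many incompatible graphs. The idea of letting forbidden configurations check the shape of a grid, while a colouring carries information through it, goes back to Feder and Vardi \cite{FV}. Our gadgets are variants of those familiar from NP-completeness proofs for $3$-colouring, see \cite{GJS}.

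The construction is given in Section~\ref{basic}. Theorems~\ref{main} and~\ref{size} are proved in Section~\ref{bounded}, and Theorem~\ref{twoconn} in Section~\ref{special}. We do not settle the decision problems of \cite{CSS} for embeddings. Our reduction depends on the possibility of folding and does not apply to them.

\section{Preliminaries}

A {\em colouring} is a proper colouring with the colours $1,2,3$. A finite graph is {\em critical} if it has no colouring but each of its proper subgraphs has one. Every vertex of a critical graph has degree at least $3$. By compactness, every graph without a colouring has a critical subgraph.

\begin{defn}
A {\em tile set} is a finite set $T$ with two binary relations $H$ and $V$ and four subsets, whose members are called {\em left}, {\em right}, {\em bottom} and {\em top} tiles, such that:
\begin{enumerate}
\item[(T1)] If $(s,t)\in H$, then $s$ is not right and $t$ is not left. Moreover $s$ is bottom if and only if $t$ is, and the same holds for top.
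\item[(T2)] If $(s,t)\in V$, then $s$ is not top and $t$ is not bottom. Moreover $s$ is left if and only if $t$ is, and the same holds for right.
\item[(T3)] Exactly one tile $\alpha$ is both left and bottom, exactly one tile $\beta$ is both right and top, and $\alpha\neq\beta$.
\end{enumerate}
A {\em solution} is a map $\tau:\{0,\dots,m\}\times\{0,\dots,n\}\to T$ with $\tau(0,0)=\alpha$ and $\tau(m,n)=\beta$, such that $(\tau(i,j),\tau(i+1,j))\in H$ and $(\tau(i,j),\tau(i,j+1))\in V$ whenever these values are defined.
\end{defn}

In a solution the left, right, bottom and top tiles occupy exactly the corresponding sides of the rectangle. We use the classical simulation of Turing machines by tilings with a prescribed origin, due to Wang (see e.g.\ \cite{Rob}), in the following form.

\begin{lem}\label{tiles}
From a Turing machine $M$ one can compute a tile set with the following property. If $M$ does not halt on the empty tape, there is no solution. If $M$ halts after $t$ steps, there is exactly one solution, and it has at least $t$ rows.
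\end{lem}

Indeed, take $M$ deterministic with a one-way infinite tape. The tiles on the four sides form a frame, and the successive rows inside the frame are the successive configurations of $M$. The top side may be placed only directly above a halting configuration. A signal sent diagonally from $\alpha$ to $\beta$ forces the rectangle to be a square. This makes the solution unique and leaves enough room for the head.

\section{Basic construction}\label{basic}

Throughout this section we fix a tile set.

\subsection{Gadgets}

A {\em diamond} is $K_4$ with one edge removed. Its two non-adjacent vertices are its {\em tips} and the other two are its {\em middle} vertices. In every colouring the tips have the same colour.

A {\em wire of length $k\geq1$} from a vertex $s_0$ to a vertex $x$ consists of
\begin{itemize}
\item a chain of $k$ diamonds, the $i$-th with tips $s_{i-1}$ and $s_i$;
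\item a triangle $s_k,u,u'$ and a further diamond with tips $u'$ and $w$;
\item the edges $xu$ and $xw$.
\end{itemize}
We call $x$ the {\em terminal} of the wire. The vertex $u$ together with the four vertices of the last diamond is the {\em plug}. In a colouring, $u$ and $w$ receive the two colours not used on $s_k$. Hence an assignment of colours to $s_0$ and $x$ extends to the wire if and only if the two colours are equal.

We use three kinds of {\em gadgets}.
\begin{itemize}
\item The {\em start} consists of two wires of length $1$ from a common vertex.
\item The {\em stop} consists of an edge and two wires, of lengths $1$ and $2$, from its two ends.
\item A {\em gate} consists of a triangle $p,q,c$, two edges $pa$ and $qb$, and three wires from $a,b,c$, of lengths $1$, $2$ and $k$ for some $k\geq3$. The terminals of the first two wires are its {\em inputs}, and the third terminal is its {\em output}.
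\end{itemize}
The vertices of a gadget other than its terminals are called {\em inner}. The {\em cell} of a start or a stop is the set of its two terminals. The {\em cell} of a gate is the set of its two inputs.

\begin{lem}\label{gadgets}
An assignment of colours to the terminals extends to a start if and only if the two colours are equal, and to a stop if and only if they differ. It extends to a gate if and only if the inputs have different colours or all three terminals have the same colour.
\end{lem}
\begin{proof}
Only the gate needs an argument. If $a$ and $b$ have the same colour, then $p$ and $q$ take the other two, so $c$ gets the colour of $a$. If $a,b$ have colours $1,2$, then $(p,q,c)$ may be coloured by any of $(2,3,1)$, $(3,1,2)$ and $(2,1,3)$.
\end{proof}

We now relate gates to tiles. Give each pair $(t,i)$, where $t\neq\alpha$ is a tile and $i\in\{1,2\}$, a {\em direction}. It is horizontal if $t$ is bottom and vertical if $t$ is left. For all other tiles $(t,1)$ is horizontal and $(t,2)$ is vertical. A {\em type} is a triple $(s,t,i)$ with $t\ne\alpha$ such that $(s,t)\in H$ if $(t,i)$ is horizontal, and $(s,t)\in V$ if $(t,i)$ is vertical. Assign a different length $k\geq 3$ to each type. From now on only gates with these lengths are used. A gate of type $(s,t,i)$ has the direction of $(t,i)$.

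Gadgets label their terminals by {\em tiles} and {\em indices}. A gate of type $(s,t,i)$ labels its inputs by $(s,1)$ and $(s,2)$, and its output by $(t,i)$. The stop labels its terminals by $(\beta,1)$ and $(\beta,2)$. In both cases the index of a terminal in the cell is the length of its wire. The start gives both of its terminals the tile $\alpha$ and no index.

\subsection{Legal graphs}

\begin{defn}
Take a family of disjoint gadgets and identify some terminals, keeping the terminals of each single gadget distinct. Then add new vertices, called {\em links}, each adjacent to exactly two terminals. The resulting graph is {\em legal} if the following conditions hold.
\begin{enumerate}
\item[(L1)] Each terminal receives only one tile and at most one index.
\item[(L2)] Any two cells are equal or disjoint. A cell is the cell of at most one start, at most one stop, and at most one gate with a given direction and a given index of the output. A terminal is the output of at most one gate.
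\item[(L3)] Call a cell $X$ a {\em left} ({\em lower}) {\em neighbour} of a cell $Z$ if some horizontal (vertical) gate has cell $X$ and has its output in $Z$. Every cell $Z$ has at most one left neighbour $\lambda Z$ and at most one lower neighbour $\delta Z$. Moreover $\lambda\delta Z=\delta\lambda Z$ whenever both sides are defined.
\item[(L4)] Each terminal is adjacent to at most one link.
\end{enumerate}
\end{defn}

A terminal is an input of at most four gates. If its tile is $\alpha$ it is not an output, and if its tile is $\beta$ it is not an input. So it lies in at most five gadgets, and legal graphs have maximum degree at most $11$.

In a legal graph every inner vertex lies in a triangle of its gadget, whereas no terminal lies in a triangle. Thus in a legal graph without links the terminals can be recognised from the graph alone. So can the gadgets, which correspond to the components left after deleting the terminals. The labels can then be read from the lengths of the wires. Note also that in any legal graph a common neighbour of two distinct terminals is a link.

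To a solution $\tau$ we assign its {\em tableau} $W(\tau)$. It has one cell for each position $(i,j)$, with terminals labelled $(\tau(i,j),1)$ and $(\tau(i,j),2)$. The cell at $(0,0)$ carries a start and the cell at $(m,n)$ carries a stop. Each terminal at a position $(i,j)\neq(0,0)$ is the output of one gate. The cell of this gate is at $(i-1,j)$ if the label of the terminal is horizontal, and at $(i,j-1)$ if it is vertical. The tableau is a connected legal graph without links.

\begin{lem}\label{horn}
A legal graph has no colouring if and only if some of its gadgets form a tableau.
\end{lem}
\begin{proof}
By Lemma~\ref{gadgets} and induction on $i+j$, a colouring of a tableau would give the same colour to all terminals. This is prevented by the stop.

Now consider any legal graph. Define {\em forced} cells inductively: the cell of a start is forced, and so is any cell whose two terminals are both outputs of gates with forced cells.

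Suppose first that no stop has a forced cell. In each cell that is not forced, choose a terminal which is not the output of a gate with a forced cell, and give it colour $2$. Give colour $1$ to all other terminals. Cells are disjoint, so a forced cell gets colours $1,1$ and any other cell gets colours $1,2$. The output of a gate with a forced cell gets colour $1$. By Lemma~\ref{gadgets} this assignment extends to all gadgets. It extends to the links since they have degree $2$.

Suppose now that the cell $Z$ of a stop is forced. A forced cell with tile $\alpha$ is the cell of a start. A forced cell with tile $t\neq\alpha$ has terminals labelled $(t,1)$ and $(t,2)$, and both are outputs of gates whose cells were forced earlier. Hence a forced cell whose tile is not left has a left neighbour that was forced earlier. Likewise a forced cell whose tile is not bottom has a lower neighbour that was forced earlier. So there are $m$ and $n$ such that the tile of $\lambda^mZ$ is left and the tile of $\delta^nZ$ is bottom.

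By induction on $i+j$ we obtain forced cells $Z_{ij}$, for $0\le i\leq m$ and $0\le j\leq n$, with
$$Z_{00}=Z,\qquad Z_{i+1,j}=\lambda Z_{ij},\qquad Z_{i,j+1}=\delta Z_{ij},$$
such that the tile of $Z_{ij}$ is left exactly when $i=m$ and bottom exactly when $j=n$. Indeed, for $i<m$ and $j<n$ both $\lambda Z_{i,j+1}$ and $\delta Z_{i+1,j}$ exist, and they are equal by (L3). The statement about the tiles follows from (T1) and (T2).

These cells are distinct, since from $Z_{ij}$ it takes exactly $m-i$ applications of $\lambda$ to reach a left tile and $n-j$ applications of $\delta$ to reach a bottom tile. Their tiles form a solution $\tau$, with $Z_{ij}$ at position $(m-i,n-j)$. The gates with outputs in these cells, the start on $Z_{mn}$ and the stop on $Z$ form $W(\tau)$.
\end{proof}

No further gadget can be attached to a tableau. We need this in a local form.

\begin{lem}\label{sealed}
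Let $y$ be a terminal of $W(\tau)$. If a legal graph has among its gadgets all the gadgets of $W(\tau)$ that contain $y$, then it has no other gadget containing $y$.
\end{lem}
\begin{proof}
Let $y$ lie in the cell $X$ at position $(i,j)$, and let $\Gamma$ be a gadget containing $y$. If $y$ is the output of $\Gamma$, then its tile is not $\alpha$. So $y$ is the output of a gate of $W(\tau)$, and this gate is $\Gamma$ by (L2).

Otherwise the cell of $\Gamma$ is $X$. If $\Gamma$ is a start or a stop, then $(i,j)$ is $(0,0)$ or $(m,n)$ respectively, and (L2) applies again. Let $\Gamma$ be a horizontal gate. Then $i<m$ by (T1). Its output has index $1$, or else it has index $2$ and a bottom tile, in which case $j=0$. In both cases $W(\tau)$ has a horizontal gate with cell $X$ and the same index of the output, and this gate is $\Gamma$ by (L2). Vertical gates are treated symmetrically.
\end{proof}

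\subsection{The forbidden subgraphs}

Let $g$ be the largest order of a gadget, let $r=10g$ and let $R=12^{r+1}$.

\begin{defn}
Let $\F$ be the set of all connected graphs with at most $R$ vertices, up to isomorphism, which do not embed into a legal graph. Define $\F_0$ in the same way from legal graphs without links.
\end{defn}

Both sets are computable from the tile set. Indeed, conditions (L1)--(L4) are preserved when gadgets and links are omitted. So a graph with at most $R$ vertices that embeds into a legal graph embeds into one with at most $5R$ gadgets and $R$ links. Both sets contain $K_{1,12}$. Legal graphs are $\F$-free, those without links are $\F_0$-free, and $K_3$ is both.

The rest of this section is written for $\F$ and holds word for word for $\F_0$. Let $G$ be $\F$-free and let $v$ be a vertex of $G$. The ball of radius $r$ around $v$ is connected and has at most $R$ vertices. Hence it has an embedding into a legal graph. We call such an embedding a {\em chart at $v$}.

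Different charts may disagree about the role of a vertex, and $G$ itself need not resemble a legal graph. The main point of the construction is that this ambiguity disappears on critical subgraphs.

\begin{lem}\label{whole}
Let $D$ be a critical subgraph of an $\F$-free graph, let $\varphi$ be a chart at $v$, and let $e$ be an edge of $D$ with an end at distance at most $8g$ from $v$. Then $\varphi(e)$ lies in a gadget, and this whole gadget is the image of a subgraph of $D$.
\end{lem}
\begin{proof}
The ends of $e$ have degree at least $3$, so they are not mapped to links. Thus $\varphi(e)$ lies in a gadget $\Gamma$, and some end of $e$ is mapped to an inner vertex. Let $X$ be the set of vertices reached from this end by paths in $D$ all of whose vertices are mapped to inner vertices of $\Gamma$. Let $Y$ be the graph formed by the edges of $D$ that meet $X$. It lies in the domain of $\varphi$. Inner vertices have no neighbours outside their gadget, so we may identify $Y$ with a subgraph of $\Gamma$. Each inner vertex in $Y$ has the same degree in $Y$ as in $D$, and this degree is at least $3$. We show that $Y=\Gamma$.

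A middle vertex of a diamond has degree $3$ in $\Gamma$. So if $Y$ contains one middle vertex, it contains the other one and then the whole diamond. A tip has at most two neighbours outside a given diamond, so if it is in $Y$ then so is a middle vertex. Therefore $Y$ contains every diamond that it meets.

Consider a wire with terminal $x$, and suppose that $Y$ meets its plug. We claim that $Y$ contains all three edges of the triangle $s_k,u,u'$. If one of them is missing, then any colours of $s_k$ and $x$ extend to the plug, as follows.
\begin{itemize}
\item Without $s_ku$, give $u'$ and $w$ one colour different from those of $s_k$ and $x$. Then colour $u$, which has only two neighbours.
\item Without $s_ku'$, give $u$ a colour different from those of $s_k$ and $x$. Then give $u'$ and $w$ the colour different from those of $u$ and $x$.
\item Without $uu'$, give $u$, $u'$ and $w$ one colour different from those of $s_k$ and $x$.
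\end{itemize}
So a colouring of $D$ with its plug vertices deleted would extend to $D$. This contradicts criticality and proves the claim. Since $u$ and $w$ have degree $3$ in $\Gamma$, it follows that $Y$ contains all edges meeting the plug.

Conversely, if $s_k$ is in $Y$ then $Y$ meets the plug, because $s_k$ has only two other neighbours. Altogether, $Y$ contains every wire of which it contains an inner vertex. This finishes the proof for the start, whose wires share an inner vertex.

The initial vertex of a wire has only two neighbours in that wire, so if it is in $Y$ it has a further edge in $Y$. In a stop this is the edge joining the two wires. In a gate it leads to $p$ or $q$. These two vertices are adjacent and have degree $3$. Hence if one of them is in $Y$, then so are all edges at $p$ and $q$, and consequently all three wires.
\end{proof}

\begin{prop}\label{critical}
Every critical subgraph of an $\F$-free graph is isomorphic to the tableau of a solution.
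\end{prop}
\begin{proof}
Let $D$ be such a subgraph. Call a vertex of $D$ a terminal if it lies in no triangle of $D$. Let $\varphi$ be a chart at $v$. By Lemma~\ref{whole}, a vertex of $D$ at distance at most $8g$ from $v$ is a terminal if and only if its image is. Consider a component of $D$ minus its terminals that has a vertex at distance at most $6g$ from $v$. By the same lemma, $\varphi$ maps this component, together with its edges to terminals, isomorphically onto a gadget.

As $v$ is arbitrary, $D$ is a union of gadgets that share only terminals. A violation of (L1), (L2) or (L3) involves a connected union of at most five gadgets. A chart at one of its vertices would carry it to a violation in a legal graph. So $D$ is legal. By Lemma~\ref{horn} it contains a tableau, which has no colouring, and by criticality it equals this tableau.
\end{proof}

\section{Classes of bounded degree}\label{bounded}

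Given a Turing machine $M$, take the tile set of Lemma~\ref{tiles} and the sets $\F$ and $\F_0$ defined above. If $M$ halts, we write $W$ for the tableau of the unique solution.

\begin{proof}[Proof of Theorem~\ref{main}]
If $M$ does not halt, there is no solution. By Proposition~\ref{critical} every $\F$-free graph then has a colouring, so $K_3$ is hom-universal.

Assume that $M$ halts. By Proposition~\ref{critical}, every $\F$-free graph without a colouring contains a copy of $W$. In particular $W$ is critical. Let $U$ be any $\F$-free graph.

\medskip\noindent{\em Claim 1. Every homomorphism $h:W\to U$ is an embedding.}

The image of $h$ is $\F$-free and has no colouring. So it contains a copy of $W$, and thus has as many vertices as $W$.

\medskip
In particular the copy $h(W)$ is a critical subgraph of $U$. By Lemma~\ref{whole}, a chart at a vertex $v$ maps the gadgets of $h(W)$ near $v$ to gadgets, and it preserves their labels.

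\medskip\noindent{\em Claim 2. If two homomorphisms $h,h':W\to U$ agree on one terminal, then they agree on all terminals.}

Let $h(y)=h'(y)$, let $\Gamma$ be a gadget of $W$ containing the terminal $y$, and let $\varphi$ be a chart at $h(y)$. Then $\varphi h(\Gamma)$ and $\varphi h'(\Gamma)$ are gadgets of the same kind and type in a legal graph, and $\varphi h(y)$ has the same role in both. By (L2) they coincide. Hence $h$ and $h'$ agree on the other terminals of $\Gamma$. The claim follows because $W$ is connected.

\medskip
Let $z$ be a terminal of the stop of $W$. Let $a_1$ and $a_2$ be the terminals of its start. They are the inputs of at least one gate, and we number them so that $a_i$ has the label $(\alpha,i)$. For $\varepsilon:\mathbb N\to\{1,2\}$, form a graph $G_\varepsilon$ from disjoint copies $W^0,W^1,\dots$ of $W$ by adding, for each $n$, a link adjacent to $z^n$ and $a^{n+1}_{\varepsilon(n)}$. (Superscripts indicate the copy.) This graph is legal and therefore $\F$-free.

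\medskip\noindent{\em Claim 3. If $h:G_\varepsilon\to U$ and $h':G_{\varepsilon'}\to U$ are homomorphisms with $h(z^0)=h'(z^0)$, then $\varepsilon=\varepsilon'$.}

Suppose that $h(z^n)=h'(z^n)=v$, and let $\varphi$ be a chart at $v$. Put
$$y=h\bigl(a^{n+1}_{\varepsilon(n)}\bigr),\qquad y'=h'\bigl(a^{n+1}_{\varepsilon'(n)}\bigr).$$
Each of these vertices has a common neighbour with $v$. By the remark after Claim~1, the vertices $\varphi(v)$, $\varphi(y)$ and $\varphi(y')$ are terminals. The first has tile $\beta$, and the other two have labels $(\alpha,\varepsilon(n))$ and $(\alpha,\varepsilon'(n))$. By (L1), both $\varphi(y)$ and $\varphi(y')$ differ from $\varphi(v)$. So each of them is joined to $\varphi(v)$ by a link. Now (L4) gives $y=y'$, and (L1) gives $\varepsilon(n)=\varepsilon'(n)$. By Claim~2 we have $h(z^{n+1})=h'(z^{n+1})$. The claim follows by induction on $n$.

\medskip
If every $G_\varepsilon$ had a homomorphism to $U$, then by Claim~3 the images of $z^0$ would be $2^{\aleph_0}$ distinct vertices of $U$. So no countable $\F$-free graph is hom-universal.
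\end{proof}

Without links the copies of $W$ cannot be connected to anything. This gives the second theorem.

\begin{proof}[Proof of Theorem~\ref{size}]
Assume that $M$ halts. Let $G$ be a connected $\F_0$-free graph without a colouring. By Proposition~\ref{critical} it has a critical subgraph $D$ isomorphic to $W$. Take a vertex $y$ of $D$ and a chart $\varphi$ at $y$. Its target has no links. By Lemmas~\ref{whole} and~\ref{sealed}, every gadget containing $\varphi(y)$ is the image of a gadget of $D$. So every edge of $G$ at $y$ belongs to $D$. As $G$ is connected, $G=D$.

It follows that the disjoint union of $K_3$ and $W$ is a finite hom-universal graph for $\Forbe(\F_0)$. On the other hand, any hom-universal graph for this class has no colouring, and so it contains a copy of $W$. By Lemma~\ref{tiles} its order is at least the running time of $M$. If a computable bound $b$ existed, we could decide whether $M$ halts by running it for $b(\F_0)$ steps.
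\end{proof}

\section{Special cases with a complete answer}\label{special}

In this section $\F$ again denotes an arbitrary finite set of finite connected graphs.

\subsection{Forbidden $2$-connected graphs}

The known non-existence proofs for universal graphs glue a fixed finite graph along a hypergraph of large girth, in such a way that finitely many vertices determine infinitely many others. A homomorphism may collapse the glued pieces. We therefore work with pieces that cannot be collapsed.

Call an $\F$-free graph {\em reduced} if every homomorphism from it to an $\F$-free graph is injective.

\begin{lem}\label{reduced}
Every $\F$-free graph has a homomorphism to a reduced graph.
\end{lem}
\begin{proof}
Consider the equivalence relations on the vertex set whose classes are independent and whose quotient is $\F$-free. The union of a chain of such relations is another one. Indeed, a finite subgraph of its quotient is witnessed by finitely many edges and identifications, and so it already appears in the quotient by some member of the chain. By Zorn's lemma there is a maximal such relation, and its quotient is reduced.
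\end{proof}

\begin{lem}\label{step}
Suppose that $\Forbe(\F)\neq\Forbh(\F)$. Then there are a reduced graph $G$, a finite non-empty set $A$ of its vertices and a vertex $v\notin A$ with the following property: two homomorphisms from $G$ to a reduced graph that agree on $A$ also agree on $v$.
\end{lem}
\begin{proof}
By the assumption and Lemma~\ref{reduced}, some $F\in\F$ has a homomorphism to a reduced graph. Choose a reduced graph $G$ and a homomorphism $f:F\to G$ with the largest possible number of values. As $G$ is $\F$-free, there are vertices $x\neq x'$ with $f(x)=f(x')$. Call this value $v$ and let $A$ be the set of the other values of $f$. Every neighbour of $x$ is mapped into $A$, so $A$ is not empty.

Let $h,h'$ be homomorphisms from $G$ to a reduced graph $U$ that agree on $A$, and suppose that $h(v)\neq h'(v)$. Both are injective. Change $h\circ f$ by sending $x$ to $h'(v)$. The result is again a homomorphism $F\to U$. Its image is $h(A)\cup\{h(v),h'(v)\}$, which has $|A|+2$ elements. This contradicts the choice of $f$.
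\end{proof}

The hypergraphs we need are those of F\"uredi and Komj\'ath \cite{FK}, see also \cite{CSblock}. We recall the short argument.

\begin{lem}\label{hyper}
For all $k,\ell\geq2$ there are an integer $N$ and a $k$-uniform hypergraph on $\mathbb N$ with hyperedges $E_n$, $n\geq N$, such that $\max E_n=n$, every vertex lies in at most $k$ hyperedges, and there is no cycle of length at most $\ell$.
\end{lem}
\begin{proof}
Suppose that $E_N,\dots,E_{n-1}$ have been chosen. At most $n-N$ vertices lie in $k$ of them, so at least $N$ vertices below $n$ lie in fewer. The size of a ball of radius $\ell$ is bounded in terms of $k$ and $\ell$. So for large $N$ we can choose $k-1$ of these vertices at mutual distances greater than $\ell$. Together with $n$ they form $E_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twoconn}]
The third statement implies the second by Theorem~\ref{css}, and the second implies the first. The third statement is decidable, since it says that every homomorphic image of a member of $\F$ contains a member of $\F$.

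Suppose that the third statement fails. Take $G$, $A$ and $v$ from Lemma~\ref{step}. Apply Lemma~\ref{hyper} with $k=|A|+1$ and with $\ell$ the largest order of a member of $\F$. Build a graph $X$ by attaching to $\mathbb N$, for each $n\geq N$, a copy of $G$ in which $A\cup\{v\}$ is identified with $E_n$ and $v$ with $n$. The copies are otherwise disjoint. Two of them share at most one vertex, and every cycle of length at most $\ell$ in $X$ lies in a single copy.

Balls in the hypergraph are finite, so there are $c_0,c_1,\ldots\in\mathbb N$ at mutual distances greater than $\ell$ in $X$. Let $X'$ be a disjoint copy of $X$. For $\varepsilon:\mathbb N\to\{0,1\}$, form $X_\varepsilon$ from $X\cup X'$ by identifying $c_j$ with $c'_j$ when $\varepsilon(j)=0$, and joining them by an edge when $\varepsilon(j)=1$.

A cycle of $X_\varepsilon$ that lies in neither $X$ nor $X'$ passes through two of these connections, and so it is longer than $\ell$. Thus every cycle of length at most $\ell$ still lies in a single copy of $G$. Any two edges of a $2$-connected graph lie on a common cycle. Hence a copy of a member of $\F$ in $X_\varepsilon$ would lie in a copy of $G$, which is impossible. So $X_\varepsilon$ is $\F$-free.

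Assume that $U$ is hom-universal. By Lemma~\ref{reduced} we may take $U$ reduced. Choose homomorphisms $h_\varepsilon:X_\varepsilon\to U$. Since $U$ is countable, there are $\varepsilon\neq\eta$ such that $h_\varepsilon$ and $h_\eta$ agree on the vertices $0,\dots,N-1$ of $X$ and on their copies in $X'$. By Lemma~\ref{step} and induction they agree on every $n\in\mathbb N$ and on its copy. Take $j$ with $\varepsilon(j)\neq\eta(j)$. The images of $c_j$ and $c'_j$ are then both equal and adjacent, a contradiction.
\end{proof}

\subsection{Forbidden cycles and trees}

By Theorem~\ref{twoconn}, the classifications of F\"uredi and Komj\'ath \cite{FK} and of Cherlin and Shi \cite{CShi} remain valid for homomorphisms.

\begin{corollary}
For a finite $2$-connected graph $F$, there is a hom-universal $F$-free graph if and only if $F$ is complete. For a finite non-empty set $\F$ of cycles, there is a hom-universal $\F$-free graph if and only if $\F=\{C_3,C_5,\dots,C_{2k+1}\}$ for some $k\ge1$. In particular there is no hom-universal $C_4$-free graph, and no hom-universal graph of girth at least $\ell$ for any $\ell\geq5$.
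\end{corollary}

For trees the two kinds of universality are far apart. Let $\F$ be a finite non-empty set of trees whose smallest member has $n\geq2$ vertices. A finite graph of minimum degree at least $n-1$ contains this member. So all $\F$-free graphs are $(n-1)$-colourable, and $K_{n-1}$ is hom-universal. In contrast, a single forbidden tree allows a universal graph only if it is a path, possibly with one more edge attached \cite{CStree}.

Thus the homomorphism problem has a simple answer when all forbidden graphs are trees, and also when all are $2$-connected. By Theorem~\ref{main}, no effective criterion extends these two answers to all connected forbidden graphs.

\end{document}
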